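\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\divg}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Nonuniqueness of ACH Einstein fillings]{Nonuniqueness of ACH Einstein fillings and\\ nonexistence of canonical almost complex structures}
\author{Claude}
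\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find an open set of bounded strictly pseudoconvex domains in $\C^2$, each of whose boundaries is the conformal infinity of infinitely many mutually non-isometric asymptotically complex hyperbolic (ACH) Einstein manifolds. All these manifolds are diffeomorphic to the domain, and none is K\"ahler. They are obtained by Dehn filling from an explicit self-dual Einstein metric that has one ACH end and one real hyperbolic cusp. The same construction gives ACH Einstein manifolds on which the CR structure at infinity extends to no almost complex structure, and others on which it has extensions but no canonical one.
\end{abstract}

\section{Introduction}

A bounded strictly pseudoconvex domain carries a unique complete K\"ahler-Einstein metric with a given negative Einstein constant, by the theorem of Cheng and Yau \cite{CY}. This metric is asymptotically complex hyperbolic (ACH), and its conformal infinity is the CR structure of the boundary. Roth \cite{Roth} and Biquard \cite{Biq} began the study of the purely Riemannian version of this correspondence, in which one asks for an ACH Einstein metric with a given conformal infinity and no complex structure is present. The present article concerns two questions on how much of the K\"ahler picture survives in that setting.

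The first question is uniqueness. Local uniqueness holds near nondegenerate metrics \cite{Biq}, a class that includes the Cheng--Yau metrics \cite{BR,Mat20}. Using Seiberg--Witten theory, Rollin \cite{Rollin} proved that the complex hyperbolic metric is the only ACH Einstein metric on the 4-ball with the standard CR sphere at infinity. For asymptotically real hyperbolic (AH) Einstein metrics, uniqueness has long been known to fail \cite{HP,And03}, and Matsumoto \cite[Section 4]{MatSurvey} asked for an ACH example. To our knowledge, no CR manifold with two different ACH Einstein fillings has been recorded so far.

The second question, also raised in \cite{MatSurvey}, is whether an arbitrary ACH Einstein manifold has a canonical almost complex structure extending its conformal infinity. Such a structure would make the renormalized Chern forms of Burns and Epstein \cite{BE} available for non-K\"ahler metrics. Biquard and Herzlich \cite{BH} constructed one formally near the boundary in dimension four. In \cite{Mat21}, Matsumoto proposed an Euler--Lagrange equation $S=0$ for the purpose, and solved it both near the boundary and, globally, for deformations of nondegenerate K\"ahler-Einstein structures.

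We show that both questions have negative answers. The boundaries that we use are the following. Take a lattice $\Lambda\subset\R^2$ and an integer $k\ge1$, and let
\begin{equation*}
	M=\R^3/\Gamma,\qquad \Gamma=\Lambda\times2\pi k\Z,
\end{equation*}
with coordinates $(\xi,\varphi)=(\xi_1,\xi_2,\varphi)$. Consider the coframe
\begin{equation}
	\label{eq:coframe}
	\omega_1=\cos\varphi\,d\xi_1+\sin\varphi\,d\xi_2,\qquad
	\omega_2=-\sin\varphi\,d\xi_1+\cos\varphi\,d\xi_2,\qquad
	\omega_3=d\varphi
\end{equation}
and its dual frame $E_1$, $E_2$, $E_3$. Then $H=\ker\omega_1$ is a contact distribution, and $\gamma_0E_3=E_2$ defines a CR structure $\gamma_0$ on it. If $k=1$ and $\Lambda=(2\pi/\varepsilon)\Z^2$, then the map
\begin{equation*}
	(\xi,\varphi)\longmapsto\bigl(e^{\varepsilon(\cos\varphi+i\xi_1)},\,e^{\varepsilon(\sin\varphi+i\xi_2)}\bigr)
\end{equation*}
identifies $(M,H,\gamma_0)$ with the boundary of the strictly pseudoconvex Reinhardt domain
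\begin{equation*}
	\Omega_\varepsilon=\{(w_1,w_2)\in\C^2\mid(\log\abs{w_1})^2+(\log\abs{w_2})^2<\varepsilon^2\}.
\end{equation*}

By a \emph{slope} we mean a primitive element $\sigma\in\Gamma$, taken up to sign. Let $\overline{X}_\sigma$ be the manifold $D^2\times T^2$, with its boundary identified with $M$ so that $\sigma$ is the class of $\partial D^2$, and let $X_\sigma$ be its interior. For instance, $\Omega_\varepsilon$ is $X_{(0,2\pi)}$. We write $\mathcal{C}_H$ for the set of smooth CR structures on $H$, and we fix $\alpha\in(0,1)$ throughout. The terminology on ACH metrics is recalled in Section \ref{sec:prelim}.

\begin{thm}
	\label{thm:main}
	For every $\Lambda$ and $k$, there are a number $\delta\in(0,1]$, a $C^\infty$-neighborhood $\cU$ of $\gamma_0$ in $\mathcal{C}_H$, and a finite set $\mathcal{F}$ of slopes with the following property. For each $\gamma\in\cU$ and each slope $\sigma\notin\mathcal{F}$, the manifold $X_\sigma$ carries an ACH Einstein metric $g_{\gamma,\sigma}$ of class $C^{2,\alpha}_\delta$ with conformal infinity $\gamma$. Moreover:
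	\begin{enumerate}[(i)]
		\item
			$g_{\gamma,\sigma}$ is nondegenerate, and it is not K\"ahler for any complex structure.
		\item
			For fixed $\gamma$, each isometry class contains $g_{\gamma,\sigma}$ for only finitely many $\sigma$.
		\item
			As $\sigma\to\infty$, the metrics $g_{\gamma,\sigma}$ converge in $C^{2,\alpha}$, on compact subsets of $M\times(0,\infty)$, to a complete Einstein metric whose two ends are an ACH end with conformal infinity $\gamma$ and a real hyperbolic cusp.
	\end{enumerate}
\end{thm}

Thus uniqueness, finiteness, and compactness all fail, on an open set of conformal infinities and for a fixed diffeomorphism type of the bulk. The case $k=1$ applies to domains that have a Cheng--Yau metric.

\begin{cor}
	\label{cor:domains}
	Let $\varepsilon>0$, and let $\Omega\subset\C^2$ be $\Omega_\varepsilon$ or any sufficiently small $C^\infty$ perturbation of it. Besides its Cheng--Yau metric, $\Omega$ carries infinitely many mutually non-isometric, non-K\"ahler ACH Einstein metrics whose conformal infinities are defined on the natural contact distribution of $\partial\Omega$ and are isomorphic to the natural CR structure.
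\end{cor}

The isomorphisms in the corollary are not isotopic to the identity of $\partial\Omega$; we return to this point in Section \ref{sec:discussion}. When $k\ge2$, the contact manifold $(M,H)$ has no strong symplectic filling \cite{Eli}, although by Theorem \ref{thm:main} it has infinitely many Einstein ones.

For the second question, let $k=1$. The involution
\begin{equation*}
	\iota(\xi,\varphi)=(-\xi,\varphi+\pi)
\end{equation*}
of $M$ preserves the coframe \eqref{eq:coframe}, and hence $\gamma_0$. On $\partial\Omega_\varepsilon$ it is $(w_1,w_2)\mapsto(1/w_1,1/w_2)$.

\begin{thm}
	\label{thm:acs}
	Let $k=1$, and let $\sigma\notin\mathcal{F}$ be any of the infinitely many slopes of the form $(\lambda,0)$ with $\lambda\in\Lambda$. Then $\iota$ extends to a free isometric involution of $(X_\sigma,g_{\gamma_0,\sigma})$, and the following hold.
	\begin{enumerate}[(i)]
		\item
			The ACH Einstein manifold $X_\sigma/\iota$, whose boundary has a global contact form, admits no almost complex structure extending its conformal infinity.
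		\item
			On $X_\sigma$, there are almost complex structures that extend $\gamma_0$ and are compatible with $g_{\gamma_0,\sigma}$, but none of them is invariant under $\iota$.
	\end{enumerate}
\end{thm}

By (i), the equation $S=0$ of \cite{Mat21} need not have a solution. By (ii), even where there is no topological obstruction, neither this equation nor any other diffeomorphism-invariant condition can always single out one almost complex structure.

The main new ingredient is the fact that a \emph{real} hyperbolic cusp can sit behind a \emph{complex} hyperbolic end. We exhibit an explicit self-dual Einstein metric with these two ends. Locally it belongs to the family of Calderbank and Pedersen \cite{CP}, from which Calderbank and Singer \cite{CS} had obtained ACH metrics with lens space boundaries. We then close the cusp by the Dehn filling procedure of Anderson \cite{And06} and Bamler \cite{Bam}. The closest earlier results are in the AH setting. They are Anderson's toral black holes with a common conformal infinity \cite{And03}, Craig's Dehn fillings \cite{Craig}, and above all the work of Li and Liu \cite{LL}, who constructed anti-self-dual AH Einstein metrics with a cusp and filled it. Our linear analysis rests on a chiral stability criterion that goes back to Biquard--Rollin \cite{BR} and Fine--Krasnov--Singer \cite{FKS}. As in \cite{FP}, it begins with an $L^2$ estimate, which here makes it possible to give the gluing argument in full.

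Section \ref{sec:prelim} collects the definitions and the $L^2$ theory. The two model metrics are described in Section \ref{sec:models}. In Section \ref{sec:deformation} we deform the conformal infinity of the cusped model, and in Section \ref{sec:filling} we fill the cusp, proving Theorem \ref{thm:main} and Corollary \ref{cor:domains}. Theorem \ref{thm:acs} is proved in Section \ref{sec:acs}. The last section describes what remains open.

\section{ACH metrics and the gauged Einstein operator}
\label{sec:prelim}

We first fix our conventions on ACH metrics, which are those of \cite[Section 4]{Mat21} in dimension four. We then recall the gauged Einstein equation and prove a lower bound for its linearization.

\subsection{ACH metrics}

Let $\gamma$ be a CR structure on a contact distribution $H$ of a closed 3-manifold $M$. Let $\theta$ be a contact form whose Levi form $h_{\theta,\gamma}=d\theta(\cdot,\gamma\cdot)$ is positive definite, and let $T$ be its Reeb field. We extend $h_{\theta,\gamma}$ by zero on $T$ and put
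\begin{equation*}
	g_{\theta,\gamma}=\frac12\left(4\frac{dx^2}{x^2}+\frac{\theta^2}{x^4}+\frac{h_{\theta,\gamma}}{x^2}\right)
	\qquad\text{on $M\times(0,x_0)$}.
\end{equation*}
A metric $g$ is \emph{ACH of class $C^{2,\alpha}_\delta$ with conformal infinity $\gamma$} along a boundary $M$ if, in a collar, $x^{-\delta}(g-g_{\theta,\gamma})$ has finite $C^{2,\alpha}$ norm with respect to $g_{\theta,\gamma}$. For such a metric the Einstein equation reads
\begin{equation*}
	E(g):=\Ric(g)+3g=0.
\end{equation*}

Let $J_{\theta,\gamma}$ be the almost complex structure whose $(1,0)$-bundle is spanned by $\frac12x\partial_x+ix^2T$ and the $i$-eigenspace of $\gamma$. We say that a continuous almost complex structure $J$ \emph{extends} $\gamma$ if $\abs{J-J_{\theta,\gamma}}_g\to0$ as $x\to0$. This does not depend on $\theta$ or on the admissible collar \cite[Remark 4.2]{Mat21}. If $J$ is also compatible with $g$, then $(g,J)$ is an ACH almost Hermitian structure in the sense of \cite{Mat21}.

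We need the following result on formal solutions; see \cite{Mat14}, and \cite[Theorem 6.1]{Mat21} together with the paragraph after it. Components are taken in a frame $\{x\partial_x,x^2T,xY_1,xY_2\}$, where $\{Y_1,Y_2\}$ is a frame of $H$. A metric is in \emph{normal form} if it is the sum of $2\,dx^2/x^2$ and a family of metrics on the level sets of $x$.

\begin{prop}[Matsumoto]
	\label{prop:formal}
	For each $(\theta,\gamma)$, there is a metric $G_\gamma$ in normal form near $x=0$ that satisfies $E(G_\gamma)=O(x^4)$ and whose components are cubic polynomials in $x$. Their constant terms are the components of $g_{\theta,\gamma}$, and the other coefficients are universal expressions in the Tanaka--Webster invariants of $(\theta,\gamma)$. An Einstein metric in normal form whose components are smooth up to $x=0$, with the same boundary values, agrees with $G_\gamma$ modulo $O(x^4)$.
\end{prop}

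\subsection{The gauged equation}
\label{subsec:gauge}

Given a smooth background metric $g$, we set, as in \cite{Biq},
\begin{equation*}
	\Phi_g(h)=E(g+h)+\delta_{g+h}^*\left(\delta_gh+\tfrac12d\tr_gh\right).
\end{equation*}
Its differential at $h=0$ is $\frac12P_g$, where
\begin{equation*}
	P_gh=\nabla^*\nabla h-2\mathring{R}h+E(g)\circ h+h\circ E(g).
\end{equation*}
An Einstein metric $g$ is \emph{nondegenerate} if $P_g$ has trivial $L^2$ kernel. The next lemma is standard.

\begin{lem}
	\label{lem:gauge}
	Let $g$ and $g'=g+h$ be uniformly equivalent complete metrics, where $h\in C^{2,\alpha}_{\mathrm{loc}}\cap H^1$. If $\Phi_g(h)=0$ and $\Ric(g')\le-g'$, then $g'$ is smooth and Einstein.
\end{lem}

\begin{proof}
	Smoothness follows from elliptic regularity. By the contracted Bianchi identity, the $L^2$ form $B=\delta_gh+\frac12d\tr_gh$ satisfies $\nabla^*\nabla B-\Ric(B)=0$ with respect to $g'$. Integration by parts with cutoff functions gives $B=0$.
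\end{proof}

We shall solve $\Phi=0$ by the usual iteration. Suppose that $\Phi$ is a $C^1$ map from a ball of fixed radius about $0$ in a Banach space to another Banach space, that $d\Phi$ is $K$-Lipschitz, and that $\norm{(d\Phi_0)^{-1}}\le K$. If $\norm{\Phi(0)}$ is small enough in terms of $K$ and the radius, then
\begin{equation}
	\label{eq:iteration}
	h_0=0,\qquad h_{j+1}=h_j-(d\Phi_0)^{-1}\Phi(h_j)
\end{equation}
converges to a zero of $\Phi$ of norm at most $2K\norm{\Phi(0)}$.

\subsection{The $L^2$ theory}

On an oriented Riemannian 4-manifold, let $R^-=W^-+\Scal/12$ be the block of the curvature operator that acts on $\wedge^-$. It equals $-1$ on real hyperbolic space. For Einstein metrics, the role of the condition $R^-<0$ was observed in \cite{BR,FKS}.

\begin{lem}
	\label{lem:Weitzenbock}
	Suppose that $R^-\le-w$ for a function $w\le1$. Then, with a universal constant $C$, every compactly supported symmetric 2-tensor $h$ satisfies
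	\begin{equation*}
		(P_gh,h)_{L^2}\ge\int\left(2w-C\abs{E(g)}\right)\abs{h}^2\,dV_g.
	\end{equation*}
\end{lem}

\begin{proof}
	We compute modulo terms bounded by $C\abs{E(g)}\abs{h}^2$. Then $P_g$ preserves the decomposition into pure-trace and trace-free tensors, and it acts as $\nabla^*\nabla+6$ on the former. The latter form the bundle $\wedge^+\otimes\wedge^-$, on which $\mathring{R}=W^++W^--\Scal/12$, each Weyl tensor acting on its own factor.

	Regard a trace-free $h$ as a self-dual 2-form with values in $\wedge^-$. Only the self-dual part of the curvature of $\wedge^-$ enters the Weitzenb\"ock formula for such forms, and this part is the trace-free Ricci tensor. Hence
	\begin{equation*}
		0\le\norm{d^\nabla h}^2+\norm{(d^\nabla)^*h}^2
		=\norm{\nabla h}^2+\left(\left(\tfrac13\Scal-2W^+\right)h,h\right).
	\end{equation*}
	It follows that
	\begin{equation*}
		(P_gh,h)=\norm{\nabla h}^2+\left(\left(\tfrac16\Scal-2W^+-2W^-\right)h,h\right)\ge-2(R^-h,h).\qedhere
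	\end{equation*}
\end{proof}

\begin{lem}
	\label{lem:L2}
	Let $g$ be complete with bounded curvature, and suppose that $(P_gh,h)\ge c\norm{h}^2$ for some $c>0$ and all compactly supported $h$. Then $P_g\colon H^2\to L^2$ is an isomorphism, and the norm of its inverse is bounded in terms of $c$ and the curvature bound.
\end{lem}

\begin{proof}
	Bounded curvature gives
	\begin{equation}
		\label{eq:Garding}
		(P_gh,h)\ge\norm{\nabla h}^2-C\norm{h}^2.
	\end{equation}
	So the quadratic form of $P_g$ is coercive on $H^1$, and $P_gh=f\in L^2$ has a unique solution in $H^1$. Integrating by parts twice and commuting derivatives, we get $\norm{\nabla^2h}\le C(\norm{\nabla^*\nabla h}+\norm{h}_{H^1})$. No derivative of the curvature appears in this computation, and completeness justifies it by means of cutoff functions.
\end{proof}

\section{The model metrics}
\label{sec:models}

From now on $M$ is the torus of the introduction and $\theta=4\omega_1$. We have
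\begin{equation}
	\label{eq:structure}
	d\omega_i=-n_i\,\omega_j\wedge\omega_l,\qquad(n_1,n_2,n_3)=(1,1,0),
\end{equation}
where $(i,j,l)$ is any cyclic permutation of $(1,2,3)$. Therefore $h_{\theta,\gamma_0}=4(\omega_2^2+\omega_3^2)$, and
\begin{equation}
	\label{eq:model}
	g_{\theta,\gamma_0}=2\frac{dx^2}{x^2}+\frac{8\omega_1^2}{x^4}+\frac{2\omega_2^2+2\omega_3^2}{x^2}.
\end{equation}
For a translation-invariant metric $b$ on $M$, the real hyperbolic cusp is denoted by
\begin{equation*}
	c_b=\frac{dz^2}{z^2}+z^2b,\qquad z>0,
\end{equation*}
its end of finite volume being $z\to0$.

\subsection{A self-dual ACH metric with a real hyperbolic cusp}

Consider the equation
\begin{equation}
	\label{eq:Legendre}
	(F'\sinh s)'=\tfrac34F\sinh s,\qquad s>0.
\end{equation}
In the variable $e^{-2s}$, it has a regular singular point at $0$ with exponents $3/4$ and $-1/4$. Let $F$ be the solution that equals $\frac12e^{-3s/2}$ times a convergent power series in $e^{-2s}$ with constant term $1$. It is a multiple of the Legendre function $Q_{1/2}(\cosh s)$.

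Integration of \eqref{eq:Legendre} gives
\begin{equation}
	\label{eq:integrated}
	-F'(s)\sinh s=\frac34\int_s^\infty F(s')\sinh s'\,ds'.
\end{equation}
Thus $F$ decreases as long as it is positive to the right, and so it cannot have a largest zero. Hence $F>0$ and $F'<0$ everywhere. At $s=0$, equation \eqref{eq:Legendre} has the double exponent $0$. Consequently
\begin{equation}
	\label{eq:log}
	F=F_0(s)\log(1/s)+F_1(s)
\end{equation}
with $F_0$ and $F_1$ analytic near $0$, and $\kappa:=F_0(0)$ is positive by \eqref{eq:integrated}.

The positive function $u=-2F'/F$ tends to $3$ at infinity and satisfies
\begin{equation}
	\label{eq:Riccati}
	u'=\tfrac12(u^2-3)-u\coth s=\tfrac12(u-3)(u+1)-u(\coth s-1).
\end{equation}
The right-hand side is negative when $0<u\le3$. If $u\le3$ at some point, then $u$ would decrease from there on and could not tend to $3$. So $u>3$, and we can define a metric on $X_*=M\times(0,\infty)_s$ by
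\begin{equation}
	\label{eq:gstar}
	g_*=\frac{u^2-1}{4}\,ds^2+\frac{u+1}{u-1}\,\frac{e^s}{F^2}\,\omega_1^2
	+\frac{u-1}{u+1}\,\frac{e^{-s}}{F^2}\,\omega_2^2+(u^2-1)\sinh^2\!s\;\omega_3^2.
\end{equation}
This is what the ansatz of \cite{CP} produces from the Green function of $\Delta-3/4$ on the hyperbolic plane. We verify its properties directly.

\begin{prop}
	\label{prop:gstar}
	The metric $g_*$ is complete and has the following properties.
	\begin{enumerate}[(i)]
		\item
			$E(g_*)=0$, and $R^-=-1$ for a suitable orientation.
		\item
			The end $s\to\infty$ is ACH with conformal infinity $\gamma_0$. For a defining function $x=x(s)$, the metric is in normal form, and its components are smooth up to $x=0$ with the boundary values of \eqref{eq:model}.
		\item
			Let $z=\kappa/F$ and $b_*=\kappa^{-2}(d\xi_1^2+d\xi_2^2)+4\,d\varphi^2$. On the end $s\to0$, where $z\to0$, the tensor $g_*-c_{b_*}$ and all its covariant derivatives are $O(z^N)$ with respect to $c_{b_*}$ for every $N$.
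	\end{enumerate}
\end{prop}

\begin{proof}
	(i) Write $g_*=dt^2+\sum a_i^2\omega_i^2$ with $a_i>0$ and $dt=\frac12\sqrt{u^2-1}\,ds$. Put
	\begin{equation*}
		\beta_1=e^{s/2}/F,\qquad\beta_2=e^{-s/2}/F,\qquad\beta_3=u\sinh s+\cosh s.
	\end{equation*}
	The definition of $u$ and \eqref{eq:Riccati} give
	\begin{equation*}
		\beta_1'=\tfrac12(u+1)\beta_1,\qquad\beta_2'=\tfrac12(u-1)\beta_2,\qquad\beta_3'=\tfrac12(u^2-1)\sinh s.
	\end{equation*}
	We also have $a_1a_2=\beta_1\beta_2$ and
	\begin{equation*}
		a_2a_3=\beta_2(u-1)\sinh s=\beta_2(\beta_3-e^s),\qquad
		a_3a_1=\beta_1(u+1)\sinh s=\beta_1(\beta_3-e^{-s}).
	\end{equation*}
	These identities can be summarized as
	\begin{equation}
		\label{eq:first-order}
		\frac{d\beta_i}{dt}=a_i,\qquad a_ja_l=\beta_j\beta_l-n_i\beta_i.
	\end{equation}
	Let $\Sigma_i=a_i\,dt\wedge\omega_i+a_ja_l\,\omega_j\wedge\omega_l$ and $A_i=\beta_i\omega_i$. We orient $X_*$ so that the $\Sigma_i$, which are orthogonal and of the same constant length, span $\wedge^-$. By \eqref{eq:structure} and \eqref{eq:first-order},
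	\begin{gather*}
		d\Sigma_i+A_j\wedge\Sigma_l-A_l\wedge\Sigma_j
		=\left(n_ia_i+\frac{d(a_ja_l)}{dt}-\beta_ja_l-\beta_la_j\right)dt\wedge\omega_j\wedge\omega_l=0,\\
		dA_i+A_j\wedge A_l=\Sigma_i.
	\end{gather*}
	The first line characterizes the $A_i$ as the Levi-Civita connection forms of $\wedge^-$, and the second line gives the curvature of this connection. The same equations hold for real hyperbolic space, which is the case $n_i=0$, $a_i=\beta_i=e^t$. So the curvature operator of $g_*$ is $-1$ on $\wedge^-$. This means that $\Ric(g_*)=-3g_*$ and $W^-=0$.

	(ii) Near infinity, $u$ is an analytic function of $e^{-2s}$ with limit $3$. We can therefore normalize $t$ so that $x=e^{-t/\sqrt2}$ is $e^{-s}$ times an analytic function of $e^{-2s}$ with limit $1$. Then $dt^2=2\,dx^2/x^2$. The functions $x^4a_1^2$, $x^2a_2^2$, $x^2a_3^2$ are smooth at $x=0$, where their values are $8$, $2$, $2$.

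	(iii) Let $p=-\kappa^{-1}F'\sinh s$. Since $dz/z=\frac12u\,ds$, we can rewrite \eqref{eq:gstar} as
	\begin{equation*}
		g_*=(1-u^{-2})\left(\frac{dz^2}{z^2}+4p^2z^2d\varphi^2\right)
		+\frac{z^2}{\kappa^2}\left(\frac{u+1}{u-1}\,e^s\omega_1^2+\frac{u-1}{u+1}\,e^{-s}\omega_2^2\right).
	\end{equation*}
	By \eqref{eq:log}, the functions $u^{-1}$, $p-1$, and $e^{\pm s}-1$ are $O(s\log(1/s))$, and $1/z=\log(1/s)+O(1)$. As $\omega_1^2+\omega_2^2=d\xi_1^2+d\xi_2^2$, the difference $g_*-c_{b_*}$ is $O(z^{-1}e^{-1/z})$. Each application of $z\partial_z=(2/u)\partial_s$ or $z^{-1}\partial_\varphi$ costs at most a factor $1/z$, which proves (iii). Completeness follows from (ii) and (iii).
\end{proof}

\subsection{The toral black hole}
\label{subsec:black-hole}

Let $\sigma$ be a slope and $b$ a translation-invariant metric on $M$. Let $\ell$ be the $b$-length of $\sigma$, and $\nu$ the constant 1-form that is $b$-dual to $\sigma/\ell$. Following \cite{And06}, we put
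\begin{equation}
	\label{eq:black-hole}
	g^{\mathrm{BH}}=\frac{dz^2}{V}+V\nu^2+z^2(b-\nu^2),\qquad
	V=z^2-\frac{m^3}{z},\qquad m=\frac{4\pi}{3\ell},\qquad z\ge m.
\end{equation}
With $r=z/m$ and rescaled linear coordinates $(\tau,y_1,y_2)$ on $\R^3$, this becomes
\begin{equation}
	\label{eq:black-hole-cover}
	\frac{dr^2}{r^2-r^{-1}}+(r^2-r^{-1})\,d\tau^2+r^2(dy_1^2+dy_2^2),
\end{equation}
and $\sigma$ acts by $\tau\mapsto\tau+4\pi/3$. For this period, \eqref{eq:black-hole-cover} extends smoothly over $r=1$ to a complete metric on $\R^2\times\R^2$. Hence \eqref{eq:black-hole} is a smooth metric on the solid torus obtained by collapsing the circles of direction $\sigma$ at $z=m$. Its universal cover \eqref{eq:black-hole-cover} does not depend on $\sigma$ or $b$. We call the 2-torus $\{z=m\}$ the \emph{core}.

The curvature operator of \eqref{eq:black-hole-cover} is diagonal on the coordinate planes. The sectional curvature is $-1+r^{-3}$ for the $(r,\tau)$- and $(y_1,y_2)$-planes, and $-1-\frac12r^{-3}$ for the other four. Consequently, for either orientation,
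\begin{equation}
	\label{eq:BH-curvature}
	E(g^{\mathrm{BH}})=0,\qquad R^-\le-\left(1-\frac{m^3}{z^3}\right).
\end{equation}
For $z\ge2m$, the tensor $g^{\mathrm{BH}}-c_b$ is $O(m^3/z^3)$ together with all its covariant derivatives.

\subsection{H\"older norms}

The functions $x$ and $z$ on $X_*$ will serve as weights. We leave $z$ unchanged where $z\le1$, and elsewhere replace it by a smooth nondecreasing function of $s$ that is constant for large $s$. We leave $x$ unchanged for large $s$, and extend it to a smooth positive function of $s$ that equals $1$ where $z\le1$. We also fix a smooth function $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.

The universal covers of $g_*$, $c_b$, and $g^{\mathrm{BH}}$ have bounded geometry. We write $\abs{h}_{j,\alpha}(p)$ for the $C^{j,\alpha}$ norm of the lift of $h$ on the unit ball about a lift of $p$ in the relevant cover, and $\norm{h}_{C^{j,\alpha}}$ for its supremum over $p$. Below, $b$ stays in a small neighborhood of $b_*$. Every metric $g$ that we use is, near each point, uniformly $C^{2,\alpha}$-close to one of these models, and the norms defined by different models are uniformly equivalent where they overlap. Constants denoted by $C$ may depend on $\Gamma$, but not on $\gamma$, $b$, or $\sigma$.

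\begin{lem}
	\label{lem:local}
	For such a metric $g$, we have
	\begin{equation*}
		\abs{h}_{2,\alpha}(p)\le C\left(\norm{P_gh}_{C^{0,\alpha}}+z(p)^{-3/2}\norm{h}_{L^2}\right).
	\end{equation*}
\end{lem}

\begin{proof}
	Let $\tilde{B}$ be the ball of radius $2$ about a lift of $p$. Interior estimates bound the left-hand side by $C(\norm{P_gh}_{C^{0,\alpha}}+\norm{h}_{L^2(\tilde{B})})$. It is therefore enough to see that each point has at most $Cz(p)^{-3}$ preimages in $\tilde{B}$. This is clear if $z(p)$ is bounded below. Otherwise, the flat coordinates of the points of $\tilde{B}$ can be taken in a ball of radius $C/z(p)$ in $(\R^3,b)$. This also holds near the core, because there $\sigma$ has length $4\pi/(3m)\le C/z(p)$. Such a ball contains at most $Cz(p)^{-3}$ points of each $\Gamma$-orbit.
\end{proof}

Finally, $x^{-\delta}P_g\,x^\delta-P_g$ is a first-order operator supported in $\{z\ge1\}$, with coefficients that are $O(\delta)$ in $C^{0,\alpha}$. In the spaces used below, a bound for $P_g^{-1}$ with $\delta=0$ therefore implies a bound for all sufficiently small $\delta>0$, by a Neumann series.

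\section{Deformation of the conformal infinity}
\label{sec:deformation}

In this section we deform $g_*$ so as to realize every CR structure near $\gamma_0$. The flat metric on the cross-section of the cusp has to be allowed to change.

\begin{prop}
	\label{prop:cusp}
	There is $\delta\in(0,1]$ such that, for every $\epsilon>0$, the following holds on some $C^\infty$-neighborhood $\cU$ of $\gamma_0$. For each $\gamma\in\cU$, there are an Einstein metric $g_\gamma$ on $X_*$ and a translation-invariant metric $b_\gamma$ on $M$ such that:
	\begin{enumerate}[(i)]
		\item
			$g_\gamma$ is ACH of class $C^{2,\alpha}_\delta$ with conformal infinity $\gamma$ at $x=0$.
		\item
			$\norm{g_\gamma-g_*}_{C^{2,\alpha}}+\abs{b_\gamma-b_*}<\epsilon$.
		\item
			$\abs{g_\gamma-c_{b_\gamma}}_{2,\alpha}\le Cz^{1/2}$ where $z$ is small.
	\end{enumerate}
	For $\gamma=\gamma_0$, we have $g_\gamma=g_*$ and $b_\gamma=b_*$.
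\end{prop}

Write $c=c_{b_*}$. Let $\eta$ be a constant symmetric 2-tensor on $\R^3$ that is trace-free for $b_*$. Then $z^2\eta$ is trace-free and divergence-free for $c$, and $c+z^2\eta=c_{b_*+\eta}$ is hyperbolic if $\eta$ is small. Therefore
\begin{equation}
	\label{eq:trivial}
	\Phi_c(z^2\eta)=0\quad\text{for small $\eta$},\qquad P_c(z^2\eta)=0.
\end{equation}
These are the trivial Einstein variations of \cite{And06,Bam}. The tensor $\hat\eta=\chi(z)z^2\eta$ is bounded with all its derivatives, and it belongs to $H^2$ because the cusp has finite volume. Let $\cX_*$ be the space of tensors $h=\hat\eta+h'$, and $\cY_*$ the space of tensors $f$, for which the following norms are finite:
\begin{align*}
	\norm{h}_{\cX_*}&=\abs{\eta}+\norm{x^{-\delta}z^{-1/2}h'}_{C^{2,\alpha}}+\norm{x^{-\delta}h'}_{H^2},\\
	\norm{f}_{\cY_*}&=\norm{x^{-\delta}z^{-1/2}f}_{C^{0,\alpha}}+\norm{x^{-\delta}f}_{L^2}.
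\end{align*}

\begin{lem}
	\label{lem:linear-cusp}
	For all sufficiently small $\delta\ge0$, the operator $P_{g_*}\colon\cX_*\to\cY_*$ is an isomorphism.
\end{lem}

\begin{proof}
	We may assume $\delta=0$. The operator is bounded by \eqref{eq:trivial} and Proposition \ref{prop:gstar} (iii). Since $R^-=-1$, Lemmas \ref{lem:Weitzenbock} and \ref{lem:L2} show that $P_{g_*}\colon H^2\to L^2$ is an isomorphism. It remains to prove that the solution $h\in H^2$ of $P_{g_*}h=f$ satisfies $\norm{h}_{\cX_*}\le C$ when $\norm{f}_{\cY_*}\le1$.

	Lemma \ref{lem:local} gives $\abs{h}_{2,\alpha}\le Cz^{-3/2}$, which is sufficient away from the cusp. In the cusp, Proposition \ref{prop:gstar} (iii) then yields
	\begin{equation*}
		\abs{P_ch}_{0,\alpha}\le Cz^{1/2}.
	\end{equation*}
	Write $h=h^0+h^\perp$, where $h^0$ is the average of $h$ over the translations of $M$. These translations are isometries of $c$, so $h^0$ and $h^\perp$ each satisfy the last two estimates.

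	The components of $h^\perp$ in a translation-invariant orthonormal frame have mean zero on every level set of $z$, and these level sets have diameter $O(z)$. A bound $\abs{h^\perp}_{2,\alpha}\le Cz^a$ thus implies $\abs{h^\perp}\le Cz^{a+1}$. The Schauder estimates improve this to $\abs{h^\perp}_{2,\alpha}\le C(z^{a+1}+z^{1/2})$. Two such steps lead from $a=-3/2$ to $a=1/2$.

	For $h^0$, put $\zeta=-\log z$ and use the orthonormal frame $\partial_\zeta$, $e_1$, $e_2$, $e_3$, where the $ze_i$ are constant vector fields on $M$. On invariant tensors,
	\begin{equation*}
		\nabla^*\nabla=-\partial_\zeta^2+3\partial_\zeta-\sum_{i=1}^3L_i^2,
	\end{equation*}
	where $L_i$ is the infinitesimal rotation in the $(\partial_\zeta,e_i)$-plane. The operator $-\sum L_i^2$ is the difference of the Casimir operators of $\mathfrak{so}(4)$ and $\mathfrak{so}(3)$. On trace-free tensors, the former is $8$, and the latter is $6$, $2$, $0$ on the summands of dimensions $5$, $3$, $1$. Moreover $\mathring{R}$ is $1$ on trace-free tensors and $-3$ on multiples of the metric. The equation for $h^0$ therefore splits into scalar equations
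	\begin{equation*}
		-v''+3v'+\mu v=O(e^{-\zeta/2}),\qquad\mu\in\{0,4,6\},
	\end{equation*}
	and $\mu=0$ occurs exactly for the components of the tensors $z^2\eta$. The characteristic exponents are $\{0,3\}$, $\{-1,4\}$, and $\{(3\pm\sqrt{33})/2\}$, respectively. None of them is $-1/2$, so each equation has a particular solution that is $O(e^{-\zeta/2})$. The positive exponents are excluded by $v=O(e^{3\zeta/2})$. The coefficients of the remaining homogeneous solutions are bounded by the estimate for $h$ at a fixed level of $z$. Hence $h^0=z^2\eta+O(z^{1/2})$ with $\abs{\eta}\le C$, and the Schauder estimates give the same bound in $C^{2,\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
	Fix $\delta\in(0,1]$ as in Lemma \ref{lem:linear-cusp}. Let $\psi$ be a cutoff function that is supported in a small collar of $\{x=0\}$ and equals $1$ near $x=0$. With $G_\gamma$ as in Proposition \ref{prop:formal}, we set
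	\begin{equation*}
		\bar{g}_\gamma=g_*+\psi\,(G_\gamma-G_{\gamma_0}).
	\end{equation*}
	As $\gamma\to\gamma_0$, we have $\bar{g}_\gamma-g_*\to0$ in $C^{2,\alpha}$, and so $E(\bar{g}_\gamma)\to0$ in $C^{0,\alpha}$. On the other hand, $g_*-G_{\gamma_0}=O(x^4)$ by Propositions \ref{prop:formal} and \ref{prop:gstar} (ii). Thus $\bar{g}_\gamma=G_\gamma+O(x^4)$, and $\abs{E(\bar{g}_\gamma)}_{0,\alpha}\le Cx^4$ uniformly for $\gamma$ near $\gamma_0$. The tensor $E(\bar{g}_\gamma)$ is supported in the collar, where the volume form is comparable to $x^{-5}dx\,dV_{b_*}$. It follows that
	\begin{equation*}
		\norm{E(\bar{g}_\gamma)}_{\cY_*}\to0\qquad(\gamma\to\gamma_0).
	\end{equation*}

	We claim that $\Phi=\Phi_{\bar{g}_\gamma}$ maps a fixed ball of $\cX_*$ into $\cY_*$, with second derivative bounded uniformly in $\gamma$. Indeed,
	\begin{equation*}
		\Phi(\hat\eta+h')=\Phi(\hat\eta)+\int_0^1d\Phi_{\hat\eta+\tau h'}(h')\,d\tau.
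	\end{equation*}
	The integrand is linear in $(h',\nabla h',\nabla^2h')$, with coefficients that are smooth functions of the 2-jet of $\hat\eta+\tau h'$. These coefficients are controlled by the unweighted $C^{2,\alpha}$ norm, so the integral has the asserted property for both parts of the norm of $\cY_*$. The term $\Phi(\hat\eta)$ equals $E(\bar{g}_\gamma)$ where $z\ge1$. In the cusp, it and its derivatives in $\eta$ are $O(z^N)$ for all $N$, by \eqref{eq:trivial} and Proposition \ref{prop:gstar} (iii). This proves the claim.

	The differential $d\Phi_0=\frac12P_{\bar{g}_\gamma}$ tends to $\frac12P_{g_*}$ in operator norm. For $\gamma$ near $\gamma_0$, the iteration \eqref{eq:iteration} therefore produces a zero $h=\hat\eta+h'$ of $\Phi$, whose norm tends to $0$ as $\gamma\to\gamma_0$ and which vanishes for $\gamma=\gamma_0$. By Lemma \ref{lem:gauge}, $g_\gamma=\bar{g}_\gamma+h$ is Einstein. Properties (i)--(iii) hold with $b_\gamma=b_*+\eta$.
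\end{proof}

\section{Dehn filling}
\label{sec:filling}

We fix $\cU$ as in Proposition \ref{prop:cusp}, with $\epsilon$ so small that $R^-(g_\gamma)\le-1/2$ for all $\gamma\in\cU$. Let $\gamma\in\cU$, let $\sigma$ be a slope, and take the metric \eqref{eq:black-hole} with $b=b_\gamma$. Since $b_\gamma$ is close to $b_*$, for any $m_0>0$ we have $m<m_0$ for all $\sigma$ outside a finite set that does not depend on $\gamma$. We shall assume $m$ to be small without further notice.

\subsection{The approximate solution}

We regard $X_\sigma$ as $\{z\ge m\}\subset X_*$ with the circles of direction $\sigma$ collapsed at $z=m$. On it we define
\begin{equation*}
	\hat{g}=\chi_m\,g^{\mathrm{BH}}+(1-\chi_m)\,g_\gamma,\qquad\chi_m=\chi(z/m^{6/7}).
\end{equation*}
This metric is Einstein outside the region $\frac12m^{6/7}\le z\le m^{6/7}$, whose volume is $O(m^{18/7})$. In that region, $m^3/z^3$ and $z^{1/2}$ are both $O(m^{3/7})$, and so $\hat{g}-c_{b_\gamma}=O(m^{3/7})$ in $C^{2,\alpha}$. Hence
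\begin{equation}
	\label{eq:error}
	\norm{E(\hat{g})}_{C^{0,\alpha}}\le Cm^{3/7},\qquad
	\norm{E(\hat{g})}_{L^2}\le Cm^{12/7}.
\end{equation}
Together with \eqref{eq:BH-curvature}, the same estimate gives
\begin{equation}
	\label{eq:w}
	R^-(\hat{g})\le-w,\qquad w=\min\left\{\frac12,\,1-\frac{m^3}{z^3}\right\}.
\end{equation}
The function $w$ vanishes on the core, but this does not destroy coercivity.

\begin{lem}
	\label{lem:coercive}
	There is $c>0$, independent of $\gamma$ and $\sigma$, such that $(P_{\hat{g}}h,h)\ge c\norm{h}_{H^1}^2$ for all compactly supported $h$.
\end{lem}

\begin{proof}
	Write $q=(P_{\hat{g}}h,h)$, and let $\norm{\cdot}$ be the $L^2$ norm. Lemma \ref{lem:Weitzenbock}, \eqref{eq:error}, \eqref{eq:w}, and \eqref{eq:Garding} give
	\begin{equation}
		\label{eq:two-bounds}
		2\int w\abs{h}^2\le q+Cm^{3/7}\norm{h}^2,\qquad
		\norm{\nabla h}^2\le q+C_1\norm{h}^2.
	\end{equation}
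	Let $\rho$ be the distance from the core. On $\{\rho\le1\}$, the metric is locally \eqref{eq:black-hole-cover}, for which $1\le\divg(\rho\partial_\rho)\le C$. For $0<a\le1/2$, consider the vector field $Y=\chi(\rho/2a)\rho\partial_\rho$. It satisfies $\abs{Y}\le2a$ and $\abs{\divg Y}\le C$ everywhere, and $\divg Y\ge1$ on $\{\rho\le a\}$. From $\int\abs{h}^2\divg Y=-\int Y(\abs{h}^2)$ we obtain
	\begin{equation*}
		\norm{h}^2\le C\int_{\rho\ge a}\abs{h}^2+4a\norm{h}\,\norm{\nabla h}.
	\end{equation*}
	On $\{\rho\ge a\}$, the function $w$ has a positive lower bound that depends only on $a$. Therefore
	\begin{equation*}
		\norm{h}^2\le C_a\int w\abs{h}^2+16a^2\norm{\nabla h}^2.
	\end{equation*}
	We fix $a$ with $16a^2C_1\le1/4$ and insert \eqref{eq:two-bounds}. For small $m$, this gives $\norm{h}^2\le Cq$. The second inequality in \eqref{eq:two-bounds} finishes the proof.
\end{proof}

\subsection{The exact solution}

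\begin{proof}[Proof of Theorem \ref{thm:main}]
	Let $\cX$ and $\cY$ be the spaces of symmetric 2-tensors on $X_\sigma$ with the norms
	\begin{align*}
		\norm{h}_\cX&=\norm{x^{-\delta}h}_{C^{2,\alpha}}+m^{-3/2}\norm{x^{-\delta}h}_{H^2},\\
		\norm{f}_\cY&=\norm{x^{-\delta}f}_{C^{0,\alpha}}+m^{-3/2}\norm{x^{-\delta}f}_{L^2}.
	\end{align*}
	By Lemmas \ref{lem:coercive} and \ref{lem:L2}, the inverse of $P_{\hat{g}}\colon H^2\to L^2$ is bounded uniformly in $\gamma$ and $\sigma$. As $z\ge m$ on $X_\sigma$, Lemma \ref{lem:local} shows that $P_{\hat{g}}\colon\cX\to\cY$ also has a uniformly bounded inverse when $\delta=0$. The same is then true for a fixed small $\delta>0$, which we take no larger than that of Proposition \ref{prop:cusp}.

	Let $\Phi=\Phi_{\hat{g}}$. For $h_1$ and $h_2$ in a fixed small ball of $\cX$, the difference $d\Phi_{h_1}-d\Phi_{h_2}$ is a second-order operator whose coefficients have $C^{0,\alpha}$ norm at most $C\norm{h_1-h_2}_{C^{2,\alpha}}$. So $d\Phi$ is uniformly Lipschitz, whatever the factor in front of the Sobolev norms is. By \eqref{eq:error},
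	\begin{equation*}
		\norm{\Phi(0)}_\cY\le C(m^{3/7}+m^{12/7-3/2})\le Cm^{3/14}.
	\end{equation*}
	For small $m$, the iteration \eqref{eq:iteration} thus converges to a zero $h$ of $\Phi$ with
	\begin{equation}
		\label{eq:correction}
		\norm{h}_\cX\le Cm^{3/14}.
	\end{equation}
	By Lemma \ref{lem:gauge}, $g_{\gamma,\sigma}=\hat{g}+h$ is Einstein. It is ACH of class $C^{2,\alpha}_\delta$ with conformal infinity $\gamma$, since $\hat{g}=g_\gamma$ near the boundary. All the smallness conditions on $m$ are uniform in $\gamma$, and so they exclude only a finite set $\mathcal{F}$ of slopes. We enlarge $\mathcal{F}$ if necessary in what follows.

	(i) By \eqref{eq:correction}, the quadratic forms of $P_{g_{\gamma,\sigma}}$ and $P_{\hat{g}}$ differ by $O(m^{3/14})$ as forms on $H^1$. Hence Lemma \ref{lem:coercive} remains true for $g_{\gamma,\sigma}$, which is therefore nondegenerate. Where $z=m^{6/7}$, the metric is $C^2$-close to a real hyperbolic one, and its Weyl tensor is $O(m^{3/14})$. For a K\"ahler surface of scalar curvature $-12$, however, one half of the Weyl tensor has the eigenvalues $-2$, $1$, $1$ at every point. So $g_{\gamma,\sigma}$ is not K\"ahler.

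	(ii) The infimum of the volumes of unit balls is an isometry invariant, and it is positive for each $g_{\gamma,\sigma}$. A unit ball centered on the core lies in $\{z\le Cm\}$, so its volume is at most $Cm^3$. The invariant thus tends to zero as $\sigma\to\infty$.

	(iii) Any given compact subset of $X_*$ eventually lies in $\{z\ge m^{6/7}\}$, where $\hat{g}=g_\gamma$. By \eqref{eq:correction}, the limit is $g_\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domains}]
	Let $k=1$ and $\Lambda=(2\pi/\varepsilon)\Z^2$. By Gray's stability theorem, we can identify $\overline\Omega$ with $\overline{X}_{(0,2\pi)}$ so that the CR structure of $\partial\Omega$ becomes some $\gamma\in\cU$. For $\lambda\in\Lambda$, put $e(\varphi)=(-\sin\varphi,\cos\varphi)$ and
	\begin{equation*}
		\Psi_\lambda(\xi,\varphi)=\left(\xi+\frac1\pi\int_0^\varphi\langle\lambda,e(s)\rangle\,e(s)\,ds,\ \varphi\right).
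	\end{equation*}
	The added term increases by $\lambda$ when $\varphi$ increases by $2\pi$, so $\Psi_\lambda$ is a diffeomorphism of $M$. It preserves $\omega_1$, because $e(\varphi)$ is orthogonal to $(\cos\varphi,\sin\varphi)$. It is isotopic to the linear map $(\xi,\varphi)\mapsto(\xi+\varphi\lambda/2\pi,\varphi)$, which takes the slope $(0,2\pi)$ to $\sigma=(\lambda,2\pi)$. Hence $\Psi_\lambda$ extends to a diffeomorphism $\overline\Omega\to\overline{X}_\sigma$. The pullback of $g_{\gamma,\sigma}$ is an ACH Einstein metric on $\Omega$, and its conformal infinity is the CR structure $\Psi_\lambda^*\gamma$ on $H$. We now let $\lambda$ vary and apply Theorem \ref{thm:main} (i) and (ii).
\end{proof}

\section{Almost complex structures}
\label{sec:acs}

We turn to Theorem \ref{thm:acs}. The obstruction will be a relative first Chern number on a meridian disk, which has to be odd but is reversed by $\iota$.

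\begin{proof}[Proof of Theorem \ref{thm:acs}]
	Let $\sigma=(\lambda,0)$ and $\gamma=\gamma_0$. Acting on the first factor of $M\times(0,\infty)$, the map $\iota$ preserves $g_*$, $b_*$, $x$, and $z$, and it sends $\sigma$ to $-\sigma$ and $\nu$ to $-\nu$. Hence it induces an isometric involution of $(X_\sigma,\hat{g})$. Every term of the iteration \eqref{eq:iteration} is then $\iota$-invariant, and so is $g_{\gamma_0,\sigma}$. The function $\varphi\in\R/2\pi\Z$ is constant on the collapsed circles, so it is defined on all of $\overline{X}_\sigma$. Since $\iota$ shifts it by $\pi$, the action is free. The contact form $\theta$ descends to the quotient.

	Suppose that $J$ is an $\iota$-invariant almost complex structure on $X_\sigma$ extending $\gamma_0$. The vector fields $V_1=x\partial_x$ and $V_2=xE_3$ are $\iota$-invariant, and they form a complex frame for $J_{\theta,\gamma_0}$. For small $x_1$, they also form a complex frame for $J$ along $\{x=x_1\}$. Take a circle of direction $\sigma$ in $M$, and let $D$ be the oriented meridian disk that it sweeps out between the core and $\{x=x_1\}$. Let $N(D)\in\Z$ be the first Chern number of $(TX_\sigma|_D,J)$ relative to the frame $(V_1,V_2)$ on $\partial D$.

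	As $\iota$ preserves both $J$ and the frame, $N(\iota D)=N(D)$. But $\iota D$ is a translate of $D$ with the opposite orientation, and $N$ is constant under translations by continuity. Thus $N(D)=-N(D)=0$. This means that $(V_1,V_2)$ extends over $D$ as a complex frame, and hence that $(V_1,JV_1,V_2,JV_2)$ extends as a real frame.

	Along $\partial D$, this real frame is close to the corresponding frame for $J_{\theta,\gamma_0}$, which is invariant under translations in the direction $\sigma$. In the product $D^2\times T^2$, such an invariant frame differs by a constant matrix from the frame consisting of the radial field, the angular field, and two constant fields on $T^2$. The latter turns once with respect to a frame defined on the whole disk, so it represents the nontrivial element of $\pi_1(\mathit{SO}(4))=\Z/2$. It does not extend over $D$, a contradiction. This proves the last assertion of (ii). It also proves (i), since an almost complex structure on the quotient lifts to an invariant one.

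	It remains to extend $\gamma_0$ on $X_\sigma$. We use $\hat{g}$, for which the level sets of $z$ and $x$ are orthogonal to the $s$-direction, and we give $X_\sigma$ the orientation of $J_{\theta,\gamma_0}$. Away from the core, a positive $\hat{g}$-orthogonal complex structure is determined by the image of the unit normal to these level sets. This image is a unit vector tangent to $M$, and its direction defines a map to the sphere of rays in $\R^3$. At infinity, this map is $\pm(\cos\varphi,\sin\varphi,0)$. It is not surjective, and is therefore homotopic to the constant map $\sigma$. The complex structure that corresponds to $\sigma$ rotates the $(r,\tau)$-plane and the $(y_1,y_2)$-plane of \eqref{eq:black-hole-cover} by right angles, and it extends smoothly across the core. Carrying out the homotopy along the $s$-direction gives a $\hat{g}$-compatible extension of $\gamma_0$.

	Finally, $g_{\gamma_0,\sigma}-\hat{g}$ is small and tends to zero at the boundary. Conjugating this extension by the positive square root of $g_{\gamma_0,\sigma}^{-1}\hat{g}$ makes it compatible with $g_{\gamma_0,\sigma}$, and it still extends $\gamma_0$.
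\end{proof}

\section{A discussion on the remaining uniqueness questions}
\label{sec:discussion}

For distinct slopes, the manifolds $\overline{X}_\sigma$ are diffeomorphic, but not by a diffeomorphism that is the identity on $M$, since $\sigma$ generates the kernel of $\pi_1(M)\to\pi_1(\overline{X}_\sigma)$. In this respect our examples resemble the toral black holes of \cite{And03}. Theorem \ref{thm:main} shows that a CR manifold can have infinitely many Einstein fillings of one diffeomorphism type. It does not decide whether two of them can differ when the identification of the boundary with that of a fixed $\overline{X}$ is also prescribed.

Corollary \ref{cor:domains} does show that Rollin's theorem \cite{Rollin} cannot be extended to say that the CR isomorphism class of the boundary determines the ACH Einstein metrics on a strictly pseudoconvex domain, even when the contact distribution is fixed. We do not know whether uniqueness holds for domains diffeomorphic to the ball, or for the standard CR sphere among fillings of arbitrary topology.

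Our construction is confined to dimension four, where both the explicit metric \eqref{eq:gstar} and Lemma \ref{lem:Weitzenbock} are available. Whether an ACH Einstein manifold of higher dimension can have a real hyperbolic cusp is left open.

\begin{thebibliography}{99}

\bibitem{And03}
M. T. Anderson, \emph{Boundary regularity, uniqueness and non-uniqueness for AH Einstein metrics on 4-manifolds}, Adv. Math. \textbf{179} (2003), 205--249.

\bibitem{And06}
M. T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom. \textbf{73} (2006), 219--261.

\bibitem{Bam}
R. H. Bamler, \emph{Construction of Einstein metrics by generalized Dehn filling}, J. Eur. Math. Soc. \textbf{14} (2012), 887--909.

\bibitem{Biq}
O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{BH}
O. Biquard and M. Herzlich, \emph{A Burns--Epstein invariant for ACHE 4-manifolds}, Duke Math. J. \textbf{126} (2005), 53--100.

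\bibitem{BR}
O. Biquard and Y. Rollin, \emph{Wormholes in ACH Einstein manifolds}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2021--2046.

\bibitem{BE}
D. Burns and C. L. Epstein, \emph{Characteristic numbers of bounded domains}, Acta Math. \textbf{164} (1990), 29--71.

\bibitem{CP}
D. M. J. Calderbank and H. Pedersen, \emph{Selfdual Einstein metrics with torus symmetry}, J. Differential Geom. \textbf{60} (2002), 485--521.

\bibitem{CS}
D. M. J. Calderbank and M. A. Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. \textbf{156} (2004), 405--443.

\bibitem{CY}
S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem{Craig}
G. Craig, \emph{Dehn filling and asymptotically hyperbolic Einstein manifolds}, Comm. Anal. Geom. \textbf{14} (2006), 725--764.

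\bibitem{Eli}
Y. Eliashberg, \emph{Unique holomorphically fillable contact structure on the 3-torus}, Internat. Math. Res. Notices (1996), no.~2, 77--82.

\bibitem{FKS}
J. Fine, K. Krasnov, and M. Singer, \emph{Local rigidity of Einstein 4-manifolds satisfying a chiral curvature condition}, Math. Ann. \textbf{379} (2021), 569--588.

\bibitem{FP}
J. Fine and B. Premoselli, \emph{Examples of compact Einstein four-manifolds with negative curvature}, J. Amer. Math. Soc. \textbf{33} (2020), 991--1038.

\bibitem{HP}
S. W. Hawking and D. N. Page, \emph{Thermodynamics of black holes in anti-de Sitter space}, Comm. Math. Phys. \textbf{87} (1983), 577--588.

\bibitem{LL}
M. Li and H. Liu, \emph{Poincar\'e--Einstein 4-manifolds with cusps}, preprint (2026), arXiv:2605.25462.

\bibitem{Mat14}
Y. Matsumoto, \emph{Asymptotics of ACH-Einstein metrics}, J. Geom. Anal. \textbf{24} (2014), 2135--2207.

\bibitem{MatSurvey}
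Y. Matsumoto, \emph{Einstein metrics on strictly pseudoconvex domains from the viewpoint of bulk-boundary correspondence}, arXiv:1803.10380.

\bibitem{Mat20}
Y. Matsumoto, \emph{Deformation of Einstein metrics and $L^2$ cohomology on strictly pseudoconvex domains}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5685--5705.

\bibitem{Mat21}
Y. Matsumoto, \emph{Canonical almost complex structures on ACH Einstein manifolds}, arXiv:1812.09633.

\bibitem{Rollin}
Y. Rollin, \emph{Rigidit\'e d'Einstein du plan hyperbolique complexe}, J. Reine Angew. Math. \textbf{567} (2004), 175--213.

\bibitem{Roth}
J. C. Roth, \emph{Perturbations of K\"ahler-Einstein metrics}, Ph.D. thesis, University of Washington, 1999.

\end{thebibliography}

\end{document}
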